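\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DPic}{\mathcal{D}Pic}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\MCG}{\operatorname{MCG}_{\mathrm{gr}}}
\newcommand{\Loc}{\operatorname{H}^1(\Sigma,\Bbbk^{\times})}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Id}{\operatorname{Id}}
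\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title[Derived Picard groups via triangulations]{Derived Picard groups of Fukaya categories of surfaces via triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Opper's description of the derived Picard groups of partially wrapped Fukaya categories of surfaces and of graded gentle algebras. One argument covers the homologically smooth, the proper and the wrapped case, and it is valid over every field. It uses neither arc complexes nor the computation and integration of Hochschild cohomology. We also correct the formula in the presence of punctures with vanishing winding number and for a few small surfaces.
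\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The \emph{derived Picard group} $\DPic(\cC)$ of an $A_\infty$-category $\cC$ consists of the $A_\infty$-autoequivalences of $\Perf(\cC)$ up to isomorphism. Opper \cite{Opp25} determined it for the Fukaya categories of surfaces of Haiden--Katzarkov--Kontsevich \cite{HKK} and for graded gentle algebras. His theorem is the starting point of the reconstruction results of Chang and Wu \cite{CW}; for closed surfaces see \cite{AS,WZ}. The aim of this article is to prove the theorem by elementary means.

Fix a field $\Bbbk$ and a connected graded marked surface $\Sigma$. We consider two categories. One is the partially wrapped Fukaya category $\Fuk(\Sigma)$. The other, defined when $\Sigma$ has a marked interval, is the thick subcategory $\Fuk^{\fin}(\Sigma)$ generated by the arcs with both ends on marked intervals. If $A$ is a connected graded gentle algebra with surface $\Sigma$, then $\Perf(A)$ is the former category when $A$ is homologically smooth and the latter when $A$ is proper \cite{HKK,LP,OPS}.

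Fully marked boundary components will be called \emph{punctures}. As in \cite{Opp25}, a boundary component is \emph{degenerating} if it has exactly one marked interval and winding number zero. We write $\Aut_1(\Bbbk[[t]])$ for the group of series $t+c_2t^2+\cdots$ under composition, and $\MCG(\Sigma)$ for the graded mapping class group.

\begin{Introthm}\label{ThmA}
Let $\Bbbk$ be any field and let $\cC$ be $\Fuk(\Sigma)$ or $\Fuk^{\fin}(\Sigma)$. Let $d$ be the number of degenerating boundary components. Put $z=0$ if $\cC=\Fuk(\Sigma)$, and let $z$ be the number of punctures of winding number zero if $\cC=\Fuk^{\fin}(\Sigma)$. Then
\[
\DPic(\cC)\cong\Big(\big(\mathbb{G}_a^{d}\times\Aut_1(\Bbbk[[t]])^{z}\big)\rtimes\Loc\Big)\rtimes\MCG(\Sigma),
\]
where $\mathbb{G}_a=(\Bbbk,+)$, with the following exceptions.
\begin{enumerate}
\item[(E1)] $\Sigma$ is a disk with at most two boundary segments. Then $\cC$ is $0$ or $\Perf(\Bbbk)$, and the group is trivial or $\mathbb{Z}$.
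\item[(E2)] $\Sigma$ is an annulus with $d=2$, the surface of the Kronecker quiver. The group is $\PGL_2(\Bbbk)\times\mathbb{Z}^2$.
\item[(E3)] $\Sigma$ is an annulus with $d=z=1$, so that $\cC=\Perf(\Bbbk[x]/(x^2))$ with $|x|=1$. The formula holds without the factor $\mathbb{G}_a$.
\end{enumerate}
\end{Introthm}

\noindent This is \cite[Theorem A]{Opp25} in its explicit form; there $d=\phi_A(1,1)$ and, for proper $A$, $z=\phi_A(0,0)$. That paper assumes characteristic zero, or characteristic different from $2$ if $\cC$ is smooth and proper. Our formulas also differ from those of its October 2025 version in two respects.

First, for homologically smooth algebras that version has a further factor $\mathbb{G}_a^{\phi_A(0,0)}$, which must be deleted. For example, $\Bbbk[t]$ with $|t|=0$ has $\phi_A(1,1)=\phi_A(0,0)=1$, but its derived Picard group is $(\mathbb{G}_a\rtimes\Bbbk^\times)\times\mathbb{Z}$. Second, a few small surfaces need adjustment. These are (E1), (E3) and the two annuli with a graded involution exchanging the boundary components. In \cite{Opp25} that involution is counted in both factors of the semi-direct product.\medskip

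\noindent The only earlier proof known to us is that of \cite{Opp25}. It obtains mapping classes from the rigidity of arc complexes, building on \cite{Opp19}. It passes between smooth and proper algebras by Koszul duality and reflexivity \cite{BGO}. It finds the kernel from a computation of Hochschild cohomology \cite{Opp26}, combined with an exponential map \cite{Opp24} or with formality and a Goldman--Millson theorem. Surfaces without marked intervals are treated separately.

We replace all of this by working with a triangulation which contains the boundary segments, in place of a formal generator. Three observations carry the proof.
\begin{enumerate}
\item The number of ends of an object is the dimension of a cohomological functor, and the cone of a crossing has four ends. It follows that an equivalence which preserves arcs preserves triangulations.
\item Every corner of a triangulation is annihilated by exactly one composable corner, the next one in its face. Hence any isomorphism between the algebras of two triangulations permutes corners to first order, and this permutation is a mapping class. The higher order terms are inner.
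\item An $A_\infty$-functor can be constructed and recognised one face at a time. A triangle contributes nothing, and a punctured monogon contributes at most a power series.
\end{enumerate}
The factor $\mathbb{G}_a^d$ measures the failure of equivalences to preserve arcs.\medskip

\noindent From the theory of Fukaya categories we use only the foundational results in Theorem \ref{ThmHKK}, on which \cite{Opp25} also rests. No result of \cite{Opp19,Opp24,Opp25,Opp26,BGO} is used, but several ideas have precedents. Reading off a diffeomorphism from the image of an arc system is the strategy of \cite{APS,JSW}. The distinction between interior and boundary morphisms, the rescaling automorphisms and the substitutions $a\mapsto a+\lambda a'$ appear in \cite{Opp19}. The intersection formulas of Section \ref{SecHom} are known in many cases \cite{OPS,IQZ}; we prove what we need. The count of ends is a rank function in the spirit of \cite{CL}.

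\subsection*{Structure of the paper} Section \ref{SecReminder} collects background and Section \ref{SecHom} computes morphisms between curves. Section \ref{SecGeom} contains observations (1) and (2), and Section \ref{SecU} contains (3). Theorem \ref{ThmA} is proved in Section \ref{SecProof}. Until Section \ref{SecSmall} we exclude (E1)--(E3) and the annulus with two punctures.

\section{Reminder on topological Fukaya categories}\label{SecReminder}

\subsection{\texorpdfstring{$A_\infty$}{A-infinity}-functors}
We compose from right to left and write $h(X,Y)=\dim\Hom^\bullet(X,Y)$. All $A_\infty$-categories and functors are strictly unital, and $F^n$ denotes the $n$-th Taylor coefficient of $F$. An \textbf{isotopy} is an endofunctor which fixes the objects and has $F^1=\Id$. We use the following standard facts \cite{Sei,COS,Tab}.
\begin{itemize}
\item Up to isomorphism, a functor is determined by its restriction to generators.
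\item Given a functor $F$ and isomorphisms $F(X)\cong X'$, there is an isomorphic functor with values $X'$ which induces the transported map on cohomology.
\item Isomorphism classes of functors out of a dg quotient $\cE/\mathcal{D}$ correspond bijectively to those of functors out of $\cE$ which annihilate $\mathcal{D}$.
\end{itemize}

Let $\cB$ be the graded category of a quiver with quadratic monomial relations. An \textbf{anti-path} is a sequence of arrows $(a_n,\dots,a_1)$ in which every $a_{i+1}a_i$ is a relation. Inside the normalised bar resolution of $\cB$, the anti-paths span a smaller bimodule resolution, the \textbf{Koszul resolution} \cite{Pri,Bar}.

\begin{lem}\label{LemKoszul}
Let $\cE$ be a minimal $A_\infty$-category.
\begin{enumerate}
\item Let $F^1$ be a graded functor from $\cB$ to the category underlying $\cE$. Prescribe values of $F^n$, $n\geq2$, on anti-paths so that the functor equations hold on anti-paths. Then these data extend to an $A_\infty$-functor $\cB\to\cE$.
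\item Let $F,G\colon\cB\to\cE$ agree on objects and satisfy $F^1=G^1$. If the equations for a natural transformation $\theta\colon F\to G$ with $\theta^0=\Id$ can be solved on anti-paths, then $F\cong G$.
\end{enumerate}
\end{lem}
\begin{proof}
For any bimodule of coefficients, restriction of Hochschild cochains to anti-paths is a surjective quasi-isomorphism. Its kernel $K$ is therefore acyclic. Suppose the equations hold in arities at most $n$, and extend $F^n$ (resp.\ $\theta^n$) arbitrarily from the anti-paths. The defect of the equation in arity $n+1$ is a Hochschild cocycle, and it lies in $K$ by assumption. It is removed by changing $F^n$ (resp.\ $\theta^n$) by an element of $K$.
\end{proof}

\subsection{Marked surfaces and their categories}
A \textbf{graded marked surface} is a compact oriented surface $\Sigma$ with non-empty boundary, a line field, and a compact $1$-manifold $\cM\subseteq\partial\Sigma$ meeting every boundary component. The components of $\cM$ are \textbf{marked intervals} and circles, the \textbf{punctures}. Diffeomorphisms and their isotopies preserve $\cM$ setwise.

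An \textbf{arc} is a path with ends on $\cM$ which is not homotopic into $\cM$. It is \textbf{finite} if it has no end on a puncture. The closures of the components of $\partial\Sigma\setminus\cM$ are arcs, the \textbf{boundary segments}. An \textbf{arc system} consists of disjoint, pairwise non-homotopic simple arcs. A \textbf{flow} is a non-constant positively oriented path in $\cM$ between ends of arcs.

A graded arc system $\Gamma$ is the set of objects of a minimal $A_\infty$-category $\cF(\Gamma)$. Identities and flows form a basis of its morphisms. Two flows compose by concatenation if this is possible, and to zero otherwise. The non-zero higher products are
\[
\mu^m(d_m,\dots,d_1w)=\pm w,\qquad \mu^m(wd_m,\dots,d_1)=\pm w,
\]
where $d_1,\dots,d_m$, $m\geq 3$, are the consecutive flows at the vertices of an immersed polygon with sides in $\Gamma$, and $w$ is an identity or a flow which can be concatenated as indicated.

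The degrees of the $d_i$ add up to $m-2$. The full turn around a puncture of winding number $\omega$ has degree $\pm\omega$. If a flow in a marked interval closes up a simple arc to a loop of winding number $\omega$, then it has degree $1\pm\omega$. The winding numbers of the boundary components add up to $\pm2\chi(\Sigma)$ (Poincar\'e--Hopf).

\begin{thm}[{\cite[Sections 3 and 4]{HKK}; see also \cite{DK}}]\label{ThmHKK}\
\begin{enumerate}
\item The categories $\cF(\Gamma)$ embed fully faithfully into $\Fuk(\Sigma)$, compatibly with inclusions and regradings of arc systems. If $\Gamma$ cuts $\Sigma$ into disks, each with at most one boundary segment outside $\Gamma$, then every object is a twisted complex over $\cF(\Gamma)$. The group $\MCG(\Sigma)$ acts on $\Fuk(\Sigma)$, and $\phi$ restricts to the evident strict isomorphism $\cF(\Gamma)\to\cF(\phi\Gamma)$.
\item Adding boundary segments to $\cM$ induces a functor of Fukaya categories, the evident one on arcs and flows. It is the dg quotient by these segments.
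\item The indecomposable objects correspond bijectively to the homotopy classes of graded arcs and of primitive graded loops with an indecomposable local system.
\end{enumerate}
\end{thm}

\noindent We identify graded arcs with their objects and call the other indecomposables \textbf{bands}. We recall their construction, which is compatible with (1) and (2). An arc is the push-forward of its lift to a polygon in the universal cover. If $\Gamma$ bounds no polygons and a curve is a reduced concatenation of arcs of $\Gamma$ along flows, then its object is the complex with these arcs as terms and these flows as differential, twisted by the local system.

A class $L\in\Loc$, trivialised along the arcs of $\Gamma$, acts on $\cF(\Gamma)$ by multiplying each flow with its holonomy. This is a strict automorphism, because the holonomy around a polygon is trivial. It is natural for inclusions of arc systems and for mapping classes, so we obtain a homomorphism
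\begin{equation}\label{EqAction}
\Loc\rtimes\MCG(\Sigma)\longrightarrow\DPic(\cC).
\end{equation}
Each $L$ fixes all arcs up to isomorphism, as it is trivial on the universal cover.

\subsection{Removing the punctures}\label{SecPlus}
Let $\Sigma^+$ be obtained by inserting one boundary segment into each puncture. Choose an arc system $\Gamma^+$ which cuts $\Sigma^+$ into disks, each with exactly one boundary segment outside $\Gamma^+$. Then $\cF(\Gamma^+)$ is a finite-dimensional graded algebra $A^+$ with finitely many anti-paths, so its Koszul resolution is finite. Tensoring a dg module $M$ with this resolution shows two things. If $M$ is perfect, then it is a finite iterated extension of shifted arcs. If $M$ is projective as a graded module, then the resolution of $M$ is split as a complex of graded modules, so $M$ is K-projective.

The next lemma only serves to identify $\Fuk(\Sigma)$ with its category of perfect complexes.

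\begin{lem}
$\Fuk(\Sigma)$ is idempotent complete.
\end{lem}
\begin{proof}
We have just seen this for $\Sigma^+$. The kernel of $\Fuk(\Sigma^+)\to\Fuk(\Sigma)$ is a product of categories $\Perf(\Bbbk[x]/(x^2))$, and these have $K_{-1}=0$. Indeed, for $|x|\leq0$ the algebra is connective, so $K_{-1}$ agrees with that of its Artinian degree zero part \cite[Section 9]{BGT}. For $|x|\geq1$ the category has a bounded t-structure \cite{Schn}, which forces $K_{-1}=0$ \cite{AGH}. By the localisation sequence, $K_0(\Fuk(\Sigma^+))$ surjects onto $K_0$ of the idempotent completion of $\Fuk(\Sigma)$. A dense triangulated subcategory which surjects onto $K_0$ is the whole category \cite{Tho}.
\end{proof}

\section{Morphisms between arcs and bands}\label{SecHom}

\noindent We reduce all computations of morphisms to quivers of type $A$.

\begin{lem}\label{LemArcs}
Let $\gamma,\delta$ be graded arcs in minimal position. Then $\Hom^\bullet(\gamma,\delta)$ has a homogeneous basis given by the flows from $\gamma$ to $\delta$, the crossings, and the identity if the underlying arcs agree. Consecutive flows compose to a non-zero multiple of their concatenation. Every crossing, including a self-crossing, gives one basis element in each direction. Their degrees add up to $1$, and the cone of either is a direct sum of two arcs.
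\end{lem}
\begin{proof}
Cut $\Sigma$ into triangles by an arc system and lift it to the universal cover. Flows and polygons lift uniquely once a lift of the first arc is chosen. Hence the morphism complex from $\gamma$ to $\delta$ is the direct sum of the complexes from a fixed lift $\tilde\gamma$ to all lifts $\tilde\delta$. Each summand is computed in a finite polygon which contains both lifts as chords.

Chords which do not cross belong to a common arc system, so their morphisms and compositions are given by the definition of $\cF$. Crossing chords are the diagonals of a quadrilateral, whose Fukaya category is the derived category of the quiver $A_3$. There the morphisms between the diagonals are spanned by the connecting maps of two Auslander--Reiten triangles. Their degrees add up to $1$, and the middle terms are the two pairs of opposite sides.
\end{proof}

\begin{cor}\label{CorCount}
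Let $\delta$ be an arc.
\begin{enumerate}
\item Let $\beta$ be a boundary segment, joining the initial point of the marked interval $p$ to the final point of $p'$. Then $h(\beta,\delta)$ and $h(\delta,\beta)$ are the numbers of ends of $\delta$ on $p$ and on $p'$, respectively.
\item The number $h(\delta,\delta)$ is finite if and only if $\delta$ is finite. It is finite and even if and only if both ends of $\delta$ lie on the same marked interval.\qed
\end{enumerate}
\end{cor}

\noindent In particular, the arcs in the proper category $\Fuk^{\fin}(\Sigma)$ are exactly the finite ones.

\begin{definition}
An indecomposable $X\in\cC$ is \textbf{balanced} if, for all indecomposable $Y\in\cC$ and all $n$, we have $h(X,Y)<\infty$ and $\dim\Hom^n(X,Y)=\dim\Hom^{1-n}(Y,X)$.
\end{definition}

\begin{lem}\label{LemBands}
Let $X\in\cC$ be a band, given by a loop $\ell$ and a local system $V$ of rank $r$. Then $X$ is balanced and $\dim\End^0(X)\geq r$. For every arc $\delta$ we have $h(X,\delta)=r\cdot i(\ell,\delta)$, where $i$ is the geometric intersection number.
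\end{lem}
\begin{proof}
We first work on $\Sigma^+$, where by Section \ref{SecPlus} morphisms are computed by the naive morphism complexes over $A^+$. The lift of $\Gamma^+$ is a tree whose vertices are the marked intervals, and $\pi_1(\Sigma)$ acts freely on it. Arcs lift to finite paths and loops lift to lines. The morphism complex between $X$ and another indecomposable splits according to the orbits of pairs of lifts. Only the finitely many orbits of pairs which meet contribute.

Two distinct lifts meet in a finite path, and their summand involves only the edges which touch this path. Truncating the lines far away leaves the summand unchanged and produces two chords without a common end point. So the summand is acyclic unless the lifts cross. If they cross, it contributes the product of the ranks in each direction, in degrees adding up to $1$.

The two lifts can agree only if the second object is a band $(\ell,V')$. The only basis morphisms between edges of the line are the identities and the flows joining consecutive edges. Thus, up to shift, the summand is the cellular cochain complex of a circle with coefficients in $\Hom(V,V')$. Poincar\'e duality gives the required symmetry. For $V=V'$ we find $\End(V)$, of dimension $r$, in degree $0$.

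In particular, bands are orthogonal to all boundary segments on both sides. Morphisms from and to a band are therefore unchanged in the quotient $\Fuk(\Sigma)$.
\end{proof}

\begin{lem}\label{LemBalanced}
A balanced arc has both ends on a degenerating boundary component and is homotopic into it.
\end{lem}
\begin{proof}
If $\delta$ is balanced, then $h(\delta,\delta)$ is finite and even, so both ends lie on one marked interval $p$. Take $\beta$ and $p'$ as in Corollary \ref{CorCount}. From $h(\delta,\beta)=h(\beta,\delta)=2$ we get $p'=p$, so $p$ is the only marked interval on its boundary component $B$.

Let $x\colon\beta\to\beta$ be the flow along all of $p$. Each end of $\delta$ divides $x$ into basis elements of $\Hom^\bullet(\beta,\delta)$ and $\Hom^\bullet(\delta,\beta)$. The four degrees add up to $2|x|$, and also to $2$ because $\delta$ is balanced. So $|x|=1$ and $B$ is degenerating.

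Suppose $\delta$ is not homotopic into $B$, and let $\delta'$ be its image under a high power of the Dehn twist about $B$. Both ends of $\delta'$ begin by spiralling along $B$ in the same direction, so in minimal position they lie on the same side of both ends of $\delta$. Lemma \ref{LemArcs} gives $h(\delta,\delta')-h(\delta',\delta)=\pm4$, a contradiction.
\end{proof}

\section{Triangulations and geometrisation}\label{SecGeom}

\noindent We show that an equivalence which preserves arcs is the product of a mapping class, a local system and an isotopy. From now on all arcs are objects of $\cC$, so they are finite if $\cC=\Fuk^{\fin}(\Sigma)$.

\subsection{Corners}
A \textbf{triangulation} is a maximal graded arc system $T$. It contains all boundary segments. Its faces are triangles, possibly self-folded, and, if $\cC=\Fuk^{\fin}(\Sigma)$, one monogon around each puncture. All triangulations have the same cardinality. Each generates $\cC$, since every arc is a concatenation of its members.

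Let $A$ be the graded algebra underlying $\cF(T)$ and $J$ the ideal spanned by the flows. A \textbf{corner} is a flow between adjacent ends of arcs of $T$. Every flow is uniquely a product of corners, and their number is its \textbf{length}. For a corner $a$, let $\sigma a$ be the next corner of the same face. This defines a permutation $\sigma$ whose orbits are the faces. If $a$ arrives at one end of $\gamma$, then $\sigma a$ leaves from the other. Consequently, for a corner $b$ with source $\gamma$,
\begin{equation}\label{EqSigma}
ba=0\iff b=\sigma a.
\end{equation}

\begin{lem}\label{LemExchange}
Let $a,e$ be corners and let $f$ be a morphism with the same target as $a$ such that $(\sigma a)f\in Ae$. Assume $f\in J$ or $\sigma a\neq e$. Then $f$ is a combination of flows which end with $a$ or begin with $e$.
\end{lem}
\begin{proof}
Let $w$ be a basis element occurring in $f$ which does not end with $a$. Then $(\sigma a)w$ is a flow occurring in $(\sigma a)f$, so it begins with $e$. The assumption excludes that $w$ is an identity. Hence $w$ begins with $e$.
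\end{proof}

\begin{lem}\label{LemRealise}
Let $T,T'$ be triangulations.
\begin{enumerate}
\item A bijection between their arcs and corners which respects sources, targets, degrees and $\sigma$ is induced by a unique graded mapping class.
\item $\Loc$ is the group of non-zero scalars on the corners of $T$ with product $1$ on each triangle, modulo conjugation by scalars on the arcs.
\item The homomorphism \eqref{EqAction} is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G\subseteq\Sigma$ be the union of the arcs and corners of $T$. Up to homotopy, $\Sigma$ is obtained from $G$ by attaching one $2$-cell for each triangle. Contracting the arcs gives (2).

The bijection in (1) matches the oriented faces and their gluings. It thus defines an orientation preserving diffeomorphism $\phi$, unique up to isotopy. The gradings of $T$ and $T'$ specify, along each arc, a homotopy between the line field and its pull-back under $\phi$. Equality of degrees says that these homotopies extend over the corners. Their classes form a section over $G$ of a covering space of $\Sigma$ with group $\mathbb{Z}$. It extends uniquely to $\Sigma$ because $\pi_1(G)\to\pi_1(\Sigma)$ is surjective.

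For (3), suppose $L\phi\cong\Id$. Then $\phi$ fixes all graded arcs of $T$, and the induced automorphism of $A$ is conjugation by automorphisms of the objects. On $J/J^2$ this is conjugation by scalars. So $\phi$ fixes every corner, and $\phi$ and $L$ are trivial by (1) and (2).
\end{proof}

\noindent We now fix $T$. If $\cC=\Fuk(\Sigma)$, we require every puncture of winding number zero to lie inside a self-folded triangle whose other vertex is not such a puncture. This is possible: by Poincar\'e--Hopf there are other components of $\cM$, so we can take a maximal arc system with ends on those and add a radius in each punctured monogon.

\subsection{Counting ends}

\begin{lem}\label{LemEnds}
Let $\gamma,\delta\in T$ and let $f\colon\gamma\to\delta[n]$ be non-zero. Then $\Cone(f)$ is not a direct sum of two arcs.
\end{lem}
\begin{proof}
For every component $p$ of $\cM$ met by $T$ we define a cohomological functor $\varepsilon_p$, whose value on any arc has dimension equal to its number of ends on $p$.

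If $p$ is an interval, let $u_p$ be its initial point and $\gamma_p$ the boundary segment ending there. Then $\varepsilon_p=\Hom^\bullet(\gamma_p,-)$ works by Corollary \ref{CorCount}.

If $p$ is a puncture, let $u_p\in p$ be an end of some $\gamma_p\in T$, and let $t$ be the full turn from $u_p$ to itself. Forgetting degrees, put
\[
\varepsilon_p=\Hom^\bullet(\gamma_p,-)\otimes_{\Bbbk[t]}\Bbbk(t),
\]
and take dimensions over $\Bbbk(t)$. For an arc $\alpha$, the flows from $u_p$ to $\alpha$, with the identity counted as a constant flow, span a free $\Bbbk[t]$-module. It has one generator for each end of $\alpha$ on $p$. The other basis elements are torsion. Indeed, they come from lifts of $\alpha$ which do not end on the chosen lift $\tilde p$ of $p$. Multiplication by $t$ rotates the lift of $\gamma_p$ about $\tilde p$, and after enough turns it neither crosses a given such lift nor shares an end point with it. So $\varepsilon_p$ works in this case too.

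Choose an end $u$ of $\gamma$, lying on $p$ say, at which some term of $f$ starts; for the identity either end will do. Let $w$ be a flow from $u_p$ to $u$, or the identity if $p$ is an interval and $u=u_p$. Then $fw$ is non-zero, and for a puncture it lies in the free module above. Hence $\varepsilon_p(f)\neq0$, and
\[
\sum_p\dim\varepsilon_p(\Cone f)=2+2-2\sum_p\operatorname{rank}\varepsilon_p(f)<4.
\]
For a direct sum of two arcs the left hand side equals $4$.
\end{proof}

\subsection{Equivalences which preserve arcs}

\begin{prp}\label{PrpGeom}
Suppose that $F\in\DPic(\cC)$ and $F^{-1}$ map arcs to arcs. Then $F=\phi LF'$, where $\phi\in\MCG(\Sigma)$, $L\in\Loc$, and $F'$ is represented by an isotopy of $\cF(T)$.
\end{prp}
\begin{proof}
\emph{Step 1: $F(T)$ is a triangulation.} Suppose two arcs of $F(T)$, possibly equal, cross. By Lemma \ref{LemArcs} there is a non-zero morphism between them whose cone is a sum of two arcs. Applying $F^{-1}$ contradicts Lemma \ref{LemEnds}. So $T'=F(T)$ is an arc system, and it is maximal by its cardinality. We represent $F$ by an $A_\infty$-isomorphism $\cF(T)\to\cF(T')$. Then $F^1\colon A\to A'$ is an isomorphism of graded algebras.\smallskip

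\emph{Step 2: the mapping class and the local system.} Let $a$ be a corner. Then $F^1(\sigma a)F^1(a)=0$. If $F^1(a)$ involved an identity, the shortest terms of this product would not vanish. Thus $F^1(J)\subseteq J'$, with equality by symmetry. In particular the part $\bar F(a)$ of length one of $F^1(a)$ is non-zero, and $\bar F(\sigma a)\bar F(a)=0$.

The non-zero products of two corners are linearly independent. So, by \eqref{EqSigma}, \emph{every} corner in $\bar F(\sigma a)$ is the successor of \emph{every} corner in $\bar F(a)$. As $\sigma$ is a permutation, $\bar F(a)=\nu_a\,\phi(a)$ for a single corner $\phi(a)$ and a scalar $\nu_a$. The map $\phi$ is a bijection which commutes with $\sigma$, so it is a graded mapping class by Lemma \ref{LemRealise}.

Let $a$, $b=\sigma a$, $c=\sigma b$ be the corners of a triangle. Since $ba=cb=0$, the functor equation on $(c,b,a)$ reads
\begin{equation}\label{EqThree}
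\mu^3(F^1c,F^1b,F^1a)\pm F^1(c)\,F^2(b,a)\pm F^2(c,b)\,F^1(a)=F^1\big(\mu^3(c,b,a)\big).
\end{equation}
The product $\mu^3$ of three flows lies in $J'$ unless they are the corners of a triangle. Reducing modulo $J'$ therefore gives $\nu_a\nu_b\nu_c=1$, so the scalars define a class in $\Loc$. After dividing by $\phi$ and this class, we may assume that $F$ is an endofunctor of $\cF(T)$ which fixes the objects and satisfies $F^1(a)\in a+J^2$ for all corners $a$.\smallskip

\emph{Step 3: $F^1$ is inner.} Let $t$ be the corner at a puncture of winding number zero. By the choice of $T$, the degree zero endomorphisms of its arc form the ring $\Bbbk[t]$. Automorphisms of this ring are affine, so $F^1(t)=t$. All other spaces of morphisms of a fixed degree in $\cF(T)$ are finite-dimensional.

Suppose $n\geq1$ and $F^1(a)\in a+D(a)+J^{n+2}$ for all corners $a$, where $D(a)$ has length $n+1$. For $b=\sigma a$, the relation $ba=0$ gives
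\begin{equation}\label{EqDer}
b\,D(a)+D(b)\,a=0.
\end{equation}
By Lemma \ref{LemExchange}, every flow in $D(a)$ is of the form $va$ or $av$, where $v$ is a flow of degree $0$ and length $n$ from an arc to itself. Such a $v$ joins the two different ends of its arc. Otherwise it would run around a puncture of winding number zero, and $a$ would be the corner $t$ there, whereas $D(t)=0$. We may thus write
\[
D(a)=y_a\,a-a\,x_a .
\]
Here $y_a$ is a combination of flows from the end point of $a$ to the opposite end of the same arc, and $x_a$ is a combination of flows to the starting point of $a$ from the opposite end of that arc. Equation \eqref{EqDer} becomes $b(y_a-x_b)a=0$. All flows in $y_a$ and $x_b$ run from the end point of $a$ to the starting point of $b$, so $y_a=x_{\sigma a}$.

Put $g=\sum_a y_a=\sum_a x_a$. Distinct corners have distinct end points and distinct starting points, so $D(a)=ga-ag$ for all $a$. The element $g\in J$ lies in a product of finite-dimensional endomorphism rings and is therefore nilpotent. Changing the identifications $F(\gamma)\cong\gamma$ by the unit $1+g$, we achieve $F^1(a)\in a+J^{n+2}$ for all $a$. By finite-dimensionality, $F^1=\Id$ after finitely many such steps.
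\end{proof}

\section{Deformations of the identity functor}\label{SecU}

\noindent We realise $\cU=\mathbb{G}_a^d\times\Aut_1(\Bbbk[[t]])^z$ as a subgroup of $\DPic(\cC)$ which contains all isotopies of $\cF(T)$.

\subsection{Monogons}\label{SecMonogon}
The side of a punctured monogon has endomorphism algebra $\Bbbk[x]/(x^2)$, where $x$ is the corner of the monogon, and no higher products. For an $A_\infty$-automorphism $F$ of this algebra, $F^n(x,\dots,x)$ has degree $n(|x|-1)+1$. It therefore vanishes for all $n\geq2$ unless $|x|=1$, that is, unless the puncture has winding number zero.

If $|x|=1$, then $F^n(x,\dots,x)=c_nx$, and the $c_n$ are arbitrary apart from $c_1\neq0$. We call $\varphi_F=\sum_nc_nt^n$ the \textbf{series} of $F$. The composition rule for functors reads $\varphi_{GF}=\varphi_G\circ\varphi_F$. An isomorphism $F\cong G$ is a unit $\theta\in\Bbbk[[t]]$ with $\theta\varphi_F=\varphi_G\theta$, so the series depends only on the isomorphism class.

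\subsection{Degenerating boundary components}
Let $\beta_1,\dots,\beta_d$ be the boundary segments of the degenerating components and $p_1,\dots,p_d$ their marked intervals. As (E3) is excluded, $\beta_i$ is a side of a triangle $\Delta_i$, and these triangles are distinct. Let $a_i\colon\gamma\to\delta$ be the corner opposite to $\beta_i$. Up to shift $\beta_i$ is the cone of $a_i$, so $T_0=T\setminus\{\beta_1,\dots,\beta_d\}$ still generates $\cC$. Let $A_0$ be the algebra underlying $\cF(T_0)$.

The flow along all of $p_i$ has degree $1$. It begins and ends with the other two corners of $\Delta_i$, and removing them leaves a basis element $a_i'\colon\gamma\to\delta$. Since the degrees in a triangle add up to $1$, we have $|a_i'|=|a_i|$. No relation of $A_0$ involves $a_i$. Hence every $\lambda\in\Bbbk^d$ defines an endomorphism $u_\lambda$ of $A_0$ by
\[
u_\lambda(a_i)=a_i+\lambda_ia_i',\qquad u_\lambda(a)=a\ \text{ for all other corners.}
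\]

We claim that $u_\lambda$ fixes each $a_i'$. This is clear if $a_i'$ is an identity, which happens only when $\Delta_i$ is self-folded and $A_0=\Bbbk[a_i]$. Otherwise all the $a_j'$ are annihilated on both sides by the flows of $A_0$, so it suffices to see that $a_i'$ is none of the $a_j$. Now $a_i'$ and $a_i$ start at different ends of $\gamma$. If $a_i'=a_j$ with $j\neq i$, then $\Delta_i$ and $\Delta_j$ share two sides, which is (E2). This proves the claim, and $u_\lambda u_{\lambda'}=u_{\lambda+\lambda'}$ follows.

For $s\in\Bbbk$ let $\beta_i(s)$ be the cone of $a_i+sa_i'$, shifted so that $\beta_i(0)=\beta_i$. Joining $\gamma$ and $\delta$ along $a_i$ and $a_i'$ gives the loop parallel to the $i$-th degenerating component. Thus, up to shift, the $\beta_i(s)$ with $s\neq0$ are exactly the bands of rank one on this loop. (If $a_i'$ is an identity, make this observation on $\Sigma^+$ and pass to the quotient.)

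\subsection{Existence and uniqueness}

\begin{prp}\label{PrpU}
For every $(\lambda,\varphi)\in\cU$ there is a unique $E_{\lambda,\varphi}\in\DPic(\cC)$ represented by an endofunctor of $\cF(T_0)$ which fixes the objects, has first Taylor coefficient $u_\lambda$, and has series $\varphi_1,\dots,\varphi_z$ at the monogons of winding number zero.
\end{prp}
\begin{proof}
In every triangle other than the $\Delta_i$, name the corners $a$, $b=\sigma a$, $c=\sigma b$, and insert a new boundary segment into $c$. On the new surface $\Sigma'$, the arc system $T_0$ bounds no polygons. Its category $\cB$ is the subcategory of $\cF(T_0)$ generated by the corners other than the $c$'s. It is a graded category with quadratic monomial relations. Its anti-paths of length at least two are the pairs $(b,a)$ and the sequences $(x,\dots,x)$ at the monogons.

The new segments are the twisted complexes $\bullet\xrightarrow{a}\bullet\xrightarrow{b}\bullet$. They lie in the thick subcategory $\Perf(\cB)$ of $\Fuk(\Sigma')$, so the quotient of $\Perf(\cB)$ by them embeds fully faithfully into that of $\Fuk(\Sigma')$. By Theorem \ref{ThmHKK}(2), the inclusion $\iota\colon\cB\to\cF(T_0)$ therefore exhibits $\cC$ as the dg quotient of $\Perf(\cB)$ by these complexes, up to direct summands.\smallskip

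\emph{Existence.} Put $F^1=u_\lambda\iota$ and $F^2(b,a)=0$. Define $F^n(x,\dots,x)$, $n\geq2$, by the given series if $|x|=1$, and as zero otherwise. The functor equations hold on anti-paths, so Lemma \ref{LemKoszul} yields a functor $F\colon\cB\to\cF(T_0)$. It agrees with $\iota$ on the new segments and hence annihilates them. Thus $F\cong E\iota$ for an endofunctor $E$ of $\cC$, and we use this isomorphism to identify $E(\gamma)$ with $\gamma$ for $\gamma\in T_0$.

Then $E$ has the required series, and $E^1=u_\lambda$ on $\cB$. It remains to consider the corners $c$. Up to shift, $b$ defines a morphism $\bar b$ from $\Cone(a)$ to the target of $b$, and there is the projection $\pi$ from $\Cone(a)$ to the source of $a$. In $\cC$ the first becomes invertible and $c=\pm\iota(\pi)\iota(\bar b)^{-1}$. As $F$ and $\iota$ agree on $\pi$ and $\bar b$, we get $E^1(c)=c$. So $E^1=u_\lambda$, and $E$ is an equivalence.\smallskip

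\emph{Uniqueness.} Dividing one candidate by another, we must show that an isotopy $F$ of $\cF(T_0)$ whose series all equal $t$ is isomorphic to the identity. It suffices to prove $F\iota\cong\iota$. Equation \eqref{EqThree} reduces to $c\,F^2(b,a)=\pm F^2(c,b)\,a$. By Lemma \ref{LemExchange} we can choose morphisms $\theta^1(a)$ and $\theta^1(b)$ with
\[
F^2(b,a)=\pm b\,\theta^1(a)\pm\theta^1(b)\,a
\]
for any prescribed signs. No corner lies in two faces, so these choices are independent. Put $\theta^0=\Id$ and let $\theta$ vanish on all other anti-paths. The displayed identity is the equation for a natural transformation on $(b,a)$, and the equations on the other anti-paths are trivially satisfied. Lemma \ref{LemKoszul} completes the proof.
\end{proof}

\begin{cor}\label{CorU}
The map $(\lambda,\varphi)\mapsto E_{\lambda,\varphi}$ embeds $\cU$ into $\DPic(\cC)$, and $E_{\lambda,\varphi}(\beta_i)\cong\beta_i(\lambda_i)$. The image contains every isotopy of $\cF(T)$. It is normalised by $\Loc$ and meets this group trivially. If $L$ has holonomy $s$ around the relevant, suitably oriented, boundary component, then conjugation by $L$ acts on the corresponding factor by
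\begin{equation}\label{EqConj}
\lambda_i\mapsto s\lambda_i\qquad\text{or}\qquad\varphi_j(t)\mapsto s\,\varphi_j(s^{-1}t).
\end{equation}
\end{cor}
\begin{proof}
First Taylor coefficients and series are compatible with composition. So the group law, the claim about isotopies and \eqref{EqConj} follow from uniqueness. The functor $E_{\lambda,\varphi}$ maps $\Cone(a_i)$ to $\Cone(u_\lambda a_i)$.

Suppose $E_{\lambda,\varphi}=L$. Since $L$ fixes the arcs $\beta_i$, we have $\lambda=0$. Then $L$ is inner on $A_0$. It is therefore trivial, because the arcs and corners of $T_0$ still carry $\pi_1(\Sigma)$. Finally $\varphi$ is trivial by Section \ref{SecMonogon}. This proves both injectivity and the claim about the intersection.
\end{proof}

\section{The derived Picard group}\label{SecProof}

\noindent We first show that $\mathbb{G}_a^d$ is the only obstruction to preserving arcs, and then assemble the group.

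\subsection{Reduction to equivalences which preserve arcs}
Equivalences preserve balanced objects. By Lemma \ref{LemBands} they therefore permute the unbalanced arcs.

\begin{lem}\label{LemSegments}
Let $F\in\DPic(\cC)$. Up to shift, $F(\beta_i)\cong\beta_j(s)$ for some $j$ and $s\in\Bbbk$. Distinct indices $i$ give distinct indices $j$.
\end{lem}
\begin{proof}
By Corollary \ref{CorU} some equivalence maps $\beta_i$ to a band. So $\beta_i$ and $X=F(\beta_i)$ are balanced. If $X$ is an arc, then it winds around a degenerating component by Lemma \ref{LemBalanced}. It has no self-crossings since $h(X,X)=2$, so it is a shift of some $\beta_j$.

Suppose $X$ is a band on a loop $\ell$. It has rank one because $\End^0(X)=\Bbbk$. By Corollary \ref{CorCount} and Lemma \ref{LemBands}, every indecomposable $Y$ satisfies $h(\beta_i,Y)\leq2$, and equality implies that $h(Y,Y)$ is finite and even. Transporting this along $F$, we find for all arcs $\delta$:
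\begin{equation}\label{EqBound}
i(\ell,\delta)\leq2,\ \text{ with equality only if both ends of $\delta$ lie on one marked interval.}
\end{equation}
A loop which is not parallel to the boundary has an essential intersection with some closed curve, and an arc following that curve many times would violate \eqref{EqBound}. So $\ell$ is parallel to a boundary component $B$, which has winding number zero as $\ell$ is graded.

If $\Sigma$ is an annulus, we may take $B$ to contain $\beta_i$. Suppose it is not. Since arcs generate $\cC$, some arc meets $\ell$ essentially and hence ends on $B$. Then any two components of $\cM\cap B$, equal or not, are joined by an arc of $\cC$ which is not homotopic into $B$. Such an arc meets $\ell$ twice. By \eqref{EqBound}, $\cM\cap B$ is a single interval. So $B$ is degenerating and $X$ is a shift of some $\beta_j(s)$.

Finally, suppose $F(\beta_1)$ and $F(\beta_2)$ are shifts of $\beta_j(s_1)$ and $\beta_j(s_2)$. Then $s_1\neq s_2$, say $s_2\neq0$. As (E2) is excluded, $\Sigma$ is not an annulus, so there is an unbalanced arc $\delta$ with both ends on $p_2$. Its image $F(\delta)$ is an arc with $h(\beta_j(s_2),F(\delta))=2$. It thus meets the loop around the $j$-th degenerating component essentially and has an end on $p_j$. Hence $h(\beta_j(s),F(\delta))\neq0$ for all $s$, contrary to $h(\beta_1,\delta)=0$.
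\end{proof}

\begin{cor}\label{CorFactor}
Every $F\in\DPic(\cC)$ is a product $E\phi LE'$ with $E,E'\in\cU$, $\phi\in\MCG(\Sigma)$ and $L\in\Loc$.
\end{cor}
\begin{proof}
By Lemma \ref{LemSegments} there is $E\in\cU$ such that $G=E^{-1}F$ permutes the $\beta_i$ up to shift. A balanced arc receives a non-zero morphism from a shift of some $\beta_i$, while a band does not. So $G$ and $G^{-1}$ map balanced arcs to arcs, as well as unbalanced ones. Now apply Proposition \ref{PrpGeom} and Corollary \ref{CorU}.
\end{proof}

\subsection{The semi-direct product}
Let $\cN\subseteq\DPic(\cC)$ be the normal subgroup of elements which fix every unbalanced arc up to isomorphism. It contains $\Loc$.

\begin{lem}\label{LemNormal}
We have $\cU\subseteq\cN$. If $\cU$ is non-trivial, then $\cN\cap\MCG(\Sigma)$ is trivial.
\end{lem}
\begin{proof}
An element of $\cU$ maps an unbalanced arc to an arc, and whether two graded arcs agree can be tested after a field extension. We may thus assume that some $s\in\Bbbk^\times$ has infinite order.

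By Poincar\'e--Hopf, a boundary component of winding number zero is not the only one. So some $L\in\Loc$ has holonomy $s$ around it. By \eqref{EqConj}, every element of the corresponding factor of $\cU$ is a commutator $LEL^{-1}E^{-1}$ with $E$ in that factor. For $\mathbb{G}_a$ this holds because $s\neq1$. For $\Aut_1(\Bbbk[[t]])$ it is the classical formal linearisation: the equation $\varphi\circ\psi=s\psi(s^{-1}t)$ can be solved for $\psi$ term by term, because $s^{n-1}\neq1$ for $n\geq2$. Such commutators lie in $\cN$, since $\cN$ is normal and contains $L$.

Now let $\cU$ be non-trivial and $\phi\in\cN\cap\MCG(\Sigma)$. The arcs of $T_0$ are unbalanced by Lemma \ref{LemBalanced}, so $\phi$ fixes them. It also preserves each $\beta_i$: either $\Sigma$ is an annulus and $d\leq1$, or there is an unbalanced arc with both ends on $p_i$.

Since $\cU$ is non-trivial, $T$ contains a boundary segment. This is the target of exactly one corner, which is therefore fixed by $\phi$. The set of fixed corners is closed under $\sigma$ and under passing to the other corner with the same target. By connectedness all corners are fixed. So $\phi$ is a shift, and it is trivial because it fixes the graded arcs of $T_0$.
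\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA} for the surfaces considered so far]
If $\cU$ is trivial, then \eqref{EqAction} is bijective by Lemma \ref{LemRealise} and Corollary \ref{CorFactor}. Otherwise, Corollary \ref{CorFactor} and Lemma \ref{LemNormal} give $\DPic(\cC)=\cN\rtimes\MCG(\Sigma)$. They also show that a product $E\phi LE'$ lies in $\cN$ only if $\phi$ is trivial. Hence $\cN=\cU\rtimes\Loc$ by Corollary \ref{CorU}.
\end{proof}

\subsection{The remaining surfaces}\label{SecSmall}
Case (E1) is clear.

In case (E2), which is classical (cf.\ \cite{MY}), $\cC$ is the bounded derived category of $\mathbb{P}^1$. Its exceptional objects are the shifted line bundles. After a unique shift and twist, an equivalence fixes $\mathcal{O}$. It then fixes $\mathcal{O}(1)$, the only exceptional object $X$ for which $\Hom^\bullet(\mathcal{O},X)$ is $\Bbbk^2$ in degree $0$. For degree reasons it is given by a strict automorphism of the Kronecker algebra. Modulo inner automorphisms these form $\PGL_2(\Bbbk)$, which commutes with shifts and twists.

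In case (E3), the boundary segment generates $\cC$ and is orthogonal to all bands, so $\cC$ contains no band. Up to shift, the segment is the only arc $\delta$ with $h(\delta,\delta)=2$. By Section \ref{SecMonogon} the group is $(\Aut_1(\Bbbk[[t]])\rtimes\Bbbk^\times)\times\mathbb{Z}$, as claimed.

Finally, let $\Sigma$ be the annulus with two punctures. Then $\cC=\Perf(R)$ for $R=\Bbbk[t,t^{-1}]$ with $|t|=\omega$. Every object is a sum of shifted cyclic modules, so an equivalence fixes $R$ up to shift. As $\cC$ is a dg quotient of $\Perf(\Bbbk[t])$, Lemma \ref{LemKoszul} shows that an equivalence fixing $R$ is determined by the image of $t$. This is $st$ with $s\in\Bbbk^\times$, or possibly $st^{-1}$ if $\omega=0$.

For $\omega=0$ we obtain $\Bbbk^\times\rtimes(\mathbb{Z}/2\times\mathbb{Z})$. For $\omega\neq0$, the shift $[\omega]$ is isomorphic to the automorphism $t\mapsto(-1)^\omega t$. The product of this automorphism with $[1]$ has order $|\omega|$, and we obtain $\Bbbk^\times\times\mathbb{Z}/\omega$. In both cases the second factor is $\MCG(\Sigma)$, because the punctures can be exchanged only if $\omega=0$, and a full rotation of the annulus deforms the identity into the shift by $\pm\omega$. This completes the proof of Theorem \ref{ThmA}.\qed

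\end{document}
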